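\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.3cm]{geometry}
\newcommand{\Var}{\mathbb{V}\mathrm{ar}}
\newcommand{\Cov}{\mathbb{C}\mathrm{ov}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\bt}{{\boldsymbol t}}
\newcommand{\bs}{{\boldsymbol s}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\allowdisplaybreaks

\begin{document}

\title[Exact large deviations for Gaussian networks]{Exact large deviations for open networks\\ of queues with correlated Gaussian inputs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider an open network of single-server queues with deterministic routing and possibly with feedback, fed by many i.i.d.\ correlated Gaussian sources with stationary increments. For acyclic networks, Zubeldia and Mandjes gave a lower bound on the decay rate of the overflow probability at a node, which is tight under additional conditions.

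We replace this bound by an exact min-max formula, valid for every stable open network and every covariance structure. It gives the decay rate at all but countably many thresholds. Under mild conditions there are no exceptions, but an example shows that they can occur. We also identify the rate function of the joint queue lengths, and show that the earlier bound can be too small by an arbitrarily large factor. Finally, for non-negatively correlated fractional Brownian inputs with any common Hurst index, we give a necessary and sufficient condition for a queue to have the decay rate of an isolated one.
\end{abstract}

\maketitle

\section{Introduction}
Gaussian processes are a standard model for heavily aggregated traffic. When $n$ independent Gaussian sources feed one queue whose service rate and buffer grow linearly in $n$, the overflow probability decays exponentially, at a rate found by minimizing over a single time scale \cite{AMN}. In a network, the traffic that reaches a queue has been reshaped by other queues, and overflow becomes a union of infinite intersections of Gaussian events.

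For two queues in tandem with input to the first only, Mandjes and van Uitert \cite{MvU} bounded the decay rate from below by keeping two events of each intersection. Mandjes, Mannersalo and Norros \cite{MMN} analyzed the full intersection for this tandem, building on \cite{MMNvU}. Zubeldia and Mandjes \cite{ZM} extended the two-event bound to acyclic networks with correlated inputs. They proved it tight under conditions on its optimizers, and left the joint queue lengths as an open problem. To our knowledge, theirs is the most general evaluation of the decay rate for this model.

Exact large-buffer decay rates are known for in-trees and certain acyclic networks with short-range dependent input \cite{Chang,BPT}. With feedback, the queue lengths are given by the reflection map of Harrison and Reiman \cite{HR}, whose stability and monotonicity properties were established by Kella and Whitt \cite{KW}. Majewski \cite{Maj} proved the continuity of such maps on the whole time axis, deduced a large deviations principle for reflected fractional Brownian motion, and evaluated it for certain systems. The existence of such a principle is thus not our main concern; the task is to evaluate it in general.

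Our approach combines a linear programming dual of the reflection map with Lagrange duality in the reproducing kernel Hilbert space. The second ingredient was used by Adler, Moldavskaya and Samorodnitsky \cite{AMS} for high minima of Gaussian fields. The indexing of busy periods by paths in the network comes from \cite{ZM}.

\subsection{Our contribution}
Let $Q_i^{(n)}$ be the steady-state length of queue $i$. We study the limit of $-n^{-1}\log\mathbb P(Q^{(n)}_i>nb)$ in networks that may contain cycles.
\begin{itemize}
\item[(i)] We give an exact formula for this limit, with no tightness condition, at all but countably many $b$ (Theorem~\ref{thm:main}). It holds at every $b>0$ under any one of three mild conditions (Theorem~\ref{thm:cont}), and some condition is needed for that (Proposition~\ref{prop:jump}).
\item[(ii)] We obtain the rate function of the vector of all queue lengths (Theorem~\ref{thm:joint}).
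\item[(iii)] We show that the bounds that keep $m$ events converge to the exact rate, with an error $O(m^{-1/2})$ in the threshold (Theorem~\ref{thm:approx}). No fixed $m$ gives the rate up to a constant factor in all networks (Proposition~\ref{prop:gap}).
\item[(iv)] We replace the sufficient condition of \cite[Thm.~7]{ZM} for equivalence to an isolated queue by a necessary and sufficient one, for all Hurst indices and with feedback (Theorem~\ref{thm:fbm}).
\end{itemize}

\subsection{Organization of the paper}
Section~\ref{sec:model} describes the model, Section~\ref{sec:main} states the general results, and Section~\ref{sec:fbm} treats fractional Brownian inputs. Section~\ref{sec:concl} lists what remains open. The proofs are in the appendices.

\section{Model and preliminaries}\label{sec:model}
Inequalities between vectors are coordinatewise, $e_i$ is the $i$-th unit vector, and $\mathbf 1=\sum_i e_i$. For a function $y$ of time we write $y(s,t)\triangleq y(t)-y(s)$.

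\subsection{Notation for the routing graph}
There are $k$ nodes. A fraction $p_{j,l}\ge0$ of the work leaving node $j$ goes to node $l$, and the remaining fraction $1-\sum_lp_{j,l}\geq 0$ leaves the network. The network is \emph{open}: the matrix $P=(p_{j,l})$ has spectral radius less than one. Put
\[ R\triangleq \Id-P^\top,\qquad G\triangleq R^{-1}=\sum_{m\ge0}(P^\top)^m,\qquad g^i\triangleq G^\top e_i, \]
so that $g^i-Pg^i=e_i$. A vector $v$ is \emph{excessive} if $v\ge Pv$. The excessive vectors are the non-negative combinations of $g^1,\dots,g^k$, and $Pg^i$ is one of them.

A \emph{path} is a sequence of nodes $r=(r_1,\dots,r_{|r|})$, repetitions allowed, with $\Pi_r\triangleq\prod_{m<|r|}p_{r_m,r_{m+1}}>0$. Let $\mathcal P(i)$ be the set of paths that end at $i$. For $|r|\ge2$, let $r_+$ be $r$ without its first node. Then $g^i_j=\sum_{r\in\mathcal P(i):\,r_1=j}\Pi_r$, and $\sum_{r\in\mathcal P(i)}\Pi_r\alpha^{|r|}<\infty$ for some $\alpha>1$.

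\subsection{Queueing network}
Server $j$ works at rate $n\mu_j$. The cumulative exogenous input is $n\lambda t+nf(t)$, where $f:\R\to\R^k$ is continuous, $f(0)=0$, and $f(t)=o(|t|)$ as $t\to-\infty$. Let
\[ \beta\triangleq R\mu-\lambda,\qquad c\triangleq G\beta=\mu-G\lambda,\qquad x(t)\triangleq f(t)-\beta t. \]
\begin{assumption}\label{ass:stable}
We have $c_j>0$ for every $j$.
\end{assumption}
Write $nQ(t)$ for the queue lengths and $nY(t)$ for the cumulative unused capacities. These are continuous functions on $\R$ such that
\begin{equation}\label{eq:net}
\begin{gathered}
Q(s,t)=x(s,t)+RY(s,t),\qquad Q\ge0,\qquad Q(t)=o(|t|)\ \text{ as }t\to-\infty,\\
Y_j\text{ is non-decreasing and increases only when }Q_j=0 .
\end{gathered}
\end{equation}
We normalize $Y(0)=0$. Lemma~\ref{lem:dual} shows that there is a unique solution, and we put $q(f)\triangleq Q(0)$. The solution satisfies Reich's formula at each node, so for acyclic networks this is the model of \cite{ZM}.

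\subsection{Gaussian arrival processes}
Let $X,X^{(1)},X^{(2)},\dots$ be i.i.d.\ centered $k$-dimensional Gaussian processes on $\R$, with continuous paths, stationary increments and $X(0)=0$. The input is $n\lambda t+\sum_{m\le n}X^{(m)}(t)$. The steady-state queue lengths are therefore
\[ Q^{(n)}\triangleq n\,q\Big(\frac1n\sum_{m\le n}X^{(m)}\Big)\overset{d}{=}n\,q(X/\sqrt n). \]
\begin{assumption}\label{ass:var}
We have $\Var\, X_j(t)=o(t^2)$ as $t\to\infty$, for every $j$.
\end{assumption}
Both assumptions are in force throughout. The covariance need not be differentiable or non-singular.

\subsection{Sample-path large deviations}
Let $\Omega$ be the separable Banach space of continuous $f:\R\to\R^k$ with $f(0)=0$ and $f(t)=o(|t|)$ as $|t|\to\infty$, normed by $\sup_t|f(t)|/(1+|t|)$. Almost surely $X\in\Omega$. Indeed, $X(m)/m$ converges as $m\to\pm\infty$ by the ergodic theorem, and the limit is zero by Assumption~\ref{ass:var}. The oscillations of $X$ over the intervals $[m,m+1]$ are identically distributed and integrable, hence $o(|m|)$.

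Let $\mathcal R\subset\Omega$ be the reproducing kernel Hilbert space of $X$, with norm $\|\cdot\|$. Put $\I(f)\triangleq\frac12\|f\|^2$ on $\mathcal R$, and $\I\triangleq\infty$ elsewhere.

\begin{theorem}[Generalized Schilder {\cite[Section 3.4]{DS}}]\label{thm:schilder}
The sequence $X/\sqrt n$ satisfies the large deviations principle in $\Omega$ with speed $n$ and good rate function $\I$.
\end{theorem}

We use three more standard facts \cite{Bog}. First, a continuous linear functional $L$ on $\Omega$ acts on $\mathcal R$ as the inner product with $\Cov(X(\cdot),L(X))$, whose squared norm is $\Var\,L(X)$. Second, the support of $X$ is the closure of $\mathcal R$ in $\Omega$. Third, a continuous linear bijection of $\Omega$ that preserves the law of $X$ is an isometry of $\mathcal R$. This applies to the time shifts $f\mapsto f(u+\cdot)-f(u)$.

\section{Main results}\label{sec:main}
We first write each queue length as a difference of two convex functions of the input. We then derive the decay rate, its joint version, and its approximations.

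\subsection{Queue lengths as functions of the arrival processes}
Let $\mathcal M$ be the space of $k$-tuples $\xi=(\xi_1,\dots,\xi_k)$ of finite signed measures on $(-\infty,0]$ with finite first absolute moments. We write $\xi(u)$ for the vector $\xi((-\infty,u])$, and
\[ f[\xi]\triangleq\sum_j\int f_j(u,0)\,\xi_j(du),\qquad \beta[\xi]\triangleq\sum_j\beta_j\int|u|\,\xi_j(du). \]
Thus $x[\xi]=f[\xi]-\beta[\xi]$. Our dual variables form the convex sets
\[ \Theta\triangleq\{\theta\in\mathcal M:\ \theta\text{ non-negative},\ \theta(u)\ge P\theta(u)\text{ for all }u\le0\},\qquad \Theta(v)\triangleq\{\theta\in\Theta:\theta(0)=v\}. \]

A \emph{schedule} for node $i$ is a family $\bt=(t_r)_{r\in\mathcal P(i)}$ of non-positive numbers with $t_r\le t_{r_+}$ for $|r|\geq2$ and $\sum_r\Pi_r|t_r|<\infty$. Let $\mathcal T_i$ be the set of schedules and $\mathcal S_i\triangleq\{\bs\in\mathcal T_i:s_{(i)}=0\}$. Define
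\[ \theta^\bt\triangleq\sum_{r\in\mathcal P(i)}\Pi_r\,e_{r_1}\delta_{t_r}\quad(\bt\in\mathcal T_i),\qquad \eta^\bs\triangleq\theta^\bs-e_i\delta_0\quad(\bs\in\mathcal S_i). \]
With the convention $t_{r_+}=0$ for $r=(i)$, we have for $u<0$
\begin{equation}\label{eq:slack}
\theta^\bt(u)-P\theta^\bt(u)=\sum_{r\in\mathcal P(i)}\Pi_r\,e_{r_1}1\{t_r\le u<t_{r_+}\}.
\end{equation}
Hence $\theta^\bt\in\Theta(g^i)$ and $\eta^\bs\in\Theta(Pg^i)$.

\begin{lemma}\label{lem:dual}
Problem \eqref{eq:net} has a unique solution, and the following hold.
\begin{itemize}
\item[(i)] For every excessive $v$, we have $v^\top q(f)=\max_{\theta\in\Theta(v)}x[\theta]$.
\item[(ii)] Let $\tau_j(t)$ be the last zero of $Q_j$ in $(-\infty,t]$. For $v=g^i$ and $v=Pg^i$, the maximum is attained at $\theta^\bt$ and $\eta^\bs$, respectively, where
\begin{equation}\label{eq:busy}
t_{(i)}=\tau_i(0),\quad t_r=\tau_{r_1}(t_{r_+}),\qquad\quad s_{(i)}=0,\quad s_r=\tau_{r_1}(s_{r_+}).
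\end{equation}
\item[(iii)] The map $q$ is continuous on $\Omega$.
\item[(iv)] If $(Q',Y')$ is the solution for $f'$, and $f'-f$ is non-decreasing, then $Q'\ge Q$ and $Y-Y'$ is non-decreasing.
\end{itemize}
\end{lemma}
The proof is in Appendix~\ref{app:dual}. Parts (iii) and (iv) are versions of results in \cite{Maj,KW}. Since $e_i=g^i-Pg^i$, the first two parts give
\begin{equation}\label{eq:maxmin}
q_i(f)=\max_{\bt\in\mathcal T_i}\ \min_{\eta\in\Theta(Pg^i)}x[\theta^\bt-\eta]=\max_{\bt\in\mathcal T_i}\ \min_{\bs\in\mathcal S_i}x[\theta^\bt-\eta^\bs].
\end{equation}
The last expression extends \cite[Thm.~2]{ZM} to networks with cycles.

\subsection{Exact decay rate of the overflow probability}
For $a\in\R$ and $\xi\in\mathcal M$, let
\[ \sigma(\xi)^2\triangleq\Var\,X[\xi]=\sum_{j,l}\iint\Cov\big(X_j(u),X_l(v)\big)\,\xi_j(du)\,\xi_l(dv),\qquad \Lambda(a,\xi)\triangleq\frac{(a+\beta[\xi])_+^2}{2\,\sigma(\xi)^2}. \]
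Here $0/0=0$, and a positive number divided by zero is $\infty$.

\begin{theorem}\label{thm:main}
For a node $i$, define
\begin{equation}\label{eq:rate}
I_i(b)\triangleq\inf_{\bt\in\mathcal T_i}\ \sup_{\eta\in\Theta(Pg^i)}\ \frac{\big(b+\beta[\theta^\bt-\eta]\big)_+^2}{2\,\Var\,X[\theta^\bt-\eta]}.
\end{equation}
Then $I_i(b)=\min\{\I(f):q_i(f)\ge b\}$, and the infimum in \eqref{eq:rate} is attained. The function $I_i$ is non-decreasing and left-continuous, and for every $b>0$,
\[ I_i(b)\le\liminf_{n\to\infty}-\frac1n\log\mathbb P\big(Q_i^{(n)}>nb\big)\le\limsup_{n\to\infty}-\frac1n\log\mathbb P\big(Q_i^{(n)}>nb\big)\le I_i(b+). \]
In particular, for all $b>0$ outside a countable set,
\begin{equation}\label{eq:limit}
-\lim_{n\to\infty}\frac1n\log\mathbb P\big(Q_i^{(n)}>nb\big)=I_i(b).
\end{equation}
\end{theorem}
The proof is in Appendix~\ref{app:main}. For fixed $\bt$, the overflow constraints cut out a convex set. Its distance from the origin is the supremum of the distances to the half-spaces obtained by \emph{averaging} the constraints.

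\begin{remark}
For $k=1$ and $P=0$, \eqref{eq:rate} is the classical formula $\inf_{T>0}(b+cT)^2/(2\Var\,X(T))$. In general, the inner problem is quasi-concave, and involves only $k$ monotone functions of one variable, even when $\mathcal P(i)$ is infinite.
\end{remark}

Schilder's theorem alone leaves a gap wherever $I_i$ jumps. The next result closes it for the usual traffic models.

\begin{theorem}\label{thm:cont}
The function $I_i$ is continuous on $(0,\infty)$, so that \eqref{eq:limit} holds for every $b>0$, under any one of the following conditions.
\begin{itemize}
\item[(i)] The process $X$ is self-similar: for some $H\in(0,1)$, $X(\alpha\,\cdot)\overset d=\alpha^HX$ for all $\alpha>0$.
\item[(ii)] The support of $X$ contains all paths in $\Omega$ that vanish outside coordinate $i$.
\item[(iii)] Some $\varphi\in\mathcal R$ is strictly increasing in every coordinate $j$ for which $X_j\not\equiv0$.
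\end{itemize}
\end{theorem}
The proof is in Appendix~\ref{app:cont}. Most of the work is in case (iii), where node $i$ may have no random input of its own, so that its queue can only grow at a bounded speed.

\begin{remark}
Condition (iii) holds if the non-zero coordinates of $X$ have a spectral density (of the increments) that dominates $\eps|\omega|^\kappa\Id$ near $\omega=0$, for some $\eps>0$ and $\kappa<1$. Indeed, let these coordinates of $\varphi'$ be a Fej\'er kernel with a narrow spectrum. The Cauchy--Schwarz inequality gives $(\int p^\top\varphi'\,dt)^2\le C\,\Var\int p^\top dX$ for all step functions $p$, which means that $\varphi\in\mathcal R$. For example, each node may independently receive a fractional Brownian motion with its own Hurst index, an integrated Ornstein--Uhlenbeck process, or no random input.
\end{remark}

\begin{proposition}\label{prop:jump}
There is a two-node tandem with a smooth covariance function, and a threshold $b>0$, for which \eqref{eq:limit} fails.
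\end{proposition}
The example is in Appendix~\ref{app:jump}. It also shows that \cite[Prop.~1]{ZM}, whose proof is omitted there, needs an additional hypothesis. That statement identifies the decay rate with the infimum of $\I$ over the closure of the overflow set.

\subsection{Joint queue lengths}
The same method answers the question on joint queue lengths in \cite[Section~5]{ZM}.

\begin{theorem}\label{thm:joint}
The sequence $Q^{(n)}/n$ satisfies the large deviations principle in $\R_+^k$ with speed $n$ and good rate function
\[ J(y)=\inf_{\theta\in\Theta(G^\top\mathbf 1)}\ \sup_{\eta\in\Theta}\ \Lambda\Big(\big(\theta(0)-\eta(0)\big)^\top y,\ \theta-\eta\Big). \]
\end{theorem}
The proof is in Appendix~\ref{app:main}.

\subsection{Lower bounds with finitely many constraints}
Let $I_i^{[m]}(b)$ be defined as in \eqref{eq:rate}, but with $\eta$ restricted to convex combinations of at most $m$ of the $\eta^\bs$, $\bs\in\mathcal S_i$. For acyclic networks this is a finite-dimensional problem.

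By \cite[Lemmas 3 and 4]{ZM} and Lemma~\ref{lem:hilbert} below, the bound of \cite[Thm.~3]{ZM} is of this type with $m=2$. There the times are strictly ordered, and one of the two schedules is fixed to be $(t_r-t_{(i)})_r$.

\begin{theorem}\label{thm:approx}
For every $L<\infty$ there is a constant $C$ such that, for all $b>0$ and $m\ge1$,
\[ \min\big\{I_i(b-C/\sqrt m),\,L\big\}\le I_i^{[m]}(b)\le I_i(b). \]
In particular, $I_i^{[m]}(b)\uparrow I_i(b)$ as $m\to\infty$.
\end{theorem}
The proof, in Appendix~\ref{app:approx}, uses Maurey's sampling argument \cite{Pisier}. For a single intersection of events, convergence of finite approximations was shown in \cite{MMNvU}.

\begin{proposition}\label{prop:gap}
For every $N$ there is an in-tree with $N+1$ nodes and independent Brownian inputs whose root $i$ satisfies
\[ I_i(b)\ge(\log N-1)\,b\qquad\text{and}\qquad I_i^{[m]}(b)\le 6mb,\qquad\text{for all }b>0,\ m\geq1. \]
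For this network the bound of \cite[Thm.~3]{ZM} is at most $12b$.
\end{proposition}
The proof is in Appendix~\ref{app:gap}.

\section{Example: exact conditions for equivalence to a single queue}\label{sec:fbm}

\subsection{Fractional Brownian inputs}
In this section
\[ \Cov\big(X(t),X(s)\big)=\tfrac12\big(|t|^{2H}+|s|^{2H}-|t-s|^{2H}\big)\,\Gamma, \]
where $H\in(0,1)$, and $\Gamma$ is positive semidefinite with non-negative entries. By Theorem~\ref{thm:cont}(i), the limit \eqref{eq:limit} holds for all $b>0$.

Fix a node $i$ and let $h\triangleq g^i/G_{i,i}$. Thus $h_j$ is the fraction of the work at $j$ that ever reaches $i$. Put
\[ U\triangleq\{j\ne i:h_j>0\},\qquad d\triangleq h^\top\beta=c_i/G_{i,i},\qquad \bar\sigma^2\triangleq h^\top\Gamma h, \]
and assume that $\bar\sigma^2>0$. If all other nodes forwarded their work instantly, node $i$ would be an isolated queue with input $h^\top X$ and spare capacity $d$. Its decay rate would be
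\[ I^{\rm iso}(b)\triangleq\min_{T>0}\frac{(b+dT)^2}{2\bar\sigma^2T^{2H}}=\frac1{2\bar\sigma^2}\Big(\frac b{1-H}\Big)^{2-2H}\Big(\frac dH\Big)^{2H}. \]
Let $P_U$ be the restriction of $P$ to $U$, let $G_U\triangleq(\Id-P_U^\top)^{-1}$, and let
\[ \gamma(\alpha)\triangleq\frac{1+\alpha^{2H}-|1-\alpha|^{2H}}{2H\alpha},\qquad\gamma_H\triangleq\sup_{0<\alpha\le1}\gamma(\alpha). \]
Then $\gamma_{1/2}=2$, and $\gamma_H$ is finite if and only if $H\ge1/2$.

\subsection{A necessary and sufficient condition}
\begin{theorem}\label{thm:fbm}
For every $b>0$ we have $I_i(b)\ge I^{\rm iso}(b)$. Equality holds if and only if
\begin{equation}\label{eq:cond}
G_U\beta_U\ \ge\ \gamma_H\,\frac d{\bar\sigma^2}\,G_U(\Gamma h)_U,
\end{equation}
with the convention $\infty\cdot0=0$.
\end{theorem}
The proof is in Appendix~\ref{app:fbm}. Its first step adapts the shifted schedule of \cite{ZM} to networks with feedback.

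\begin{remark}
The left-hand side of \eqref{eq:cond} lists the spare capacities of the upstream nodes while server $i$ works at full speed. For an acyclic network, with $\bar\Gamma\triangleq G\Gamma G^\top$, the condition reads
\[ c_j\ge\gamma_H\,c_i\,\bar\Gamma_{j,i}/\bar\Gamma_{i,i}\qquad\text{for all }j\in U. \]
The condition of \cite[Thm.~7]{ZM}, which requires $H\ge1/2$, amounts to $\min_{j\ne i}\beta_j>\gamma_H\,d\,\max_{l\in U}(\Gamma h)_l/\bar\sigma^2$. It forces each upstream server to be faster than the combined peak flow from the servers that feed it, which \eqref{eq:cond} does not. For $H<1/2$, the theorem shows that equality fails at all service rates as soon as one upstream node has random input.
\end{remark}

\section{Conclusions}\label{sec:concl}
We have expressed the decay rate of the overflow probability, and the rate function of the joint queue lengths, as min-max problems over covariances in an arbitrary open Gaussian network. Two questions remain.
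\begin{itemize}
\item[(i)] At a jump of $I_i$, we only confine the limit points to $[I_i(b),I_i(b+)]$. We do not know whether the limit always exists there.
\item[(ii)] Formula \eqref{eq:rate} covers negative correlations and unequal Hurst indices, but we have no explicit counterpart of \eqref{eq:cond} in those cases.
\end{itemize}

\appendix

\section{Proof of Lemma \ref{lem:dual}}\label{app:dual}
\emph{Existence.} Let $z\triangleq Gx$, so that $z(t)=Gf(t)-ct$. Define $W^0\triangleq0$ and
\[ W_j^{m+1}(t)\triangleq\sup_{s\le t}\big\{z_j(s,t)+(P^\top W^m(s))_j\big\}. \]
This sequence increases in $m$. Let $\nu\triangleq2G\mathbf 1$, so that $P^\top\nu=\nu-2\cdot\mathbf 1$. Take any $\eps>0$ with $\eps\nu\le c$, and $C$ such that $|(Gf)_j(t)|\le C+\eps|t|$ for all $j$ and $t\le0$. For $s\le t\le0$,
\[ z_j(s,t)+(\nu_j-2)(C+\eps|s|)\le\nu_j(C+\eps|s|)-c_j(t-s)\le\nu_j(C+\eps|t|). \]
By induction, the limit $W\triangleq\lim_mW^m$ satisfies
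\begin{equation}\label{eq:apriori}
0\le W(t)\le(C+\eps|t|)\,\nu,\qquad t\le0.
\end{equation}
Since $\eps$ can be arbitrarily small, $W(t)=o(|t|)$ as $t\to-\infty$. Shifting time shows that $W$ is finite on all of $\R$. By monotone convergence,
\begin{equation}\label{eq:fixed}
W_j(t)=\sup_{s\le t}\big\{z_j(s,t)+(P^\top W(s))_j\big\}.
\end{equation}
In terms of $Y\triangleq W-z$ and $V\triangleq P^\top Y-x$, this says that $Y_j(t)=\sup_{s\le t}V_j(s)$. So $Y$ is non-decreasing. Its jump $D=Y(t+)-Y(t-)$ satisfies $D\le P^\top D$, whence $D=G(RD)\le0$, and $Y$ is continuous. Now $Q\triangleq RW=Y-V$ and $Y-Y(0)$ solve \eqref{eq:net}.

\emph{Parts (i) and (ii), and uniqueness.} Let $(Q,Y)$ be any solution on $(-\infty,0]$. Multiplying \eqref{eq:net} by $G$ gives $Y(t,0)=c|t|+o(|t|)$ as $t\to-\infty$. For $\theta\in\Theta(v)$, integrate the $j$-th coordinate of $Q(0)=Q(u)+x(u,0)+RY(u,0)$ against $\theta_j$, and sum over $j$. By Fubini's theorem,
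\begin{equation}\label{eq:identity}
v^\top Q(0)=x[\theta]+\sum_j\int Q_j(u)\,\theta_j(du)+\int_{-\infty}^0\big(\theta(u)-P\theta(u)\big)^\top dY(u).
\end{equation}
The last two terms are non-negative, so $v^\top Q(0)\ge x[\theta]$.

Since $Y_j(t)\to-\infty$ as $t\to-\infty$, the times $\tau_j(t)$ are finite. Since $Y_j(\tau_j(t),t)=0$, we have $\tau_j(t)=t+o(|t|)$. Thus the times in \eqref{eq:busy} are $O(\alpha^{|r|})$ for every $\alpha>1$, and they form schedules. For $\theta=\theta^\bt$, the second term of \eqref{eq:identity} vanishes because $Q_{r_1}(t_r)=0$. The third vanishes by \eqref{eq:slack}, because $Y_{r_1}$ is constant on $[t_r,t_{r_+}]$. The same holds for $\eta^\bs$. This proves (ii), and (i) follows by taking non-negative combinations of the maximizers for $g^1,\dots,g^k$.

In particular, $f$ determines $GQ(0)$. By shifting time it determines $Q$, and hence $Y$.

\emph{Part (iii).} By (i), each coordinate of $Gq$ is a finite supremum of continuous affine functions on the Banach space $\Omega$. A finite, convex, lower semicontinuous function on a Banach space is continuous.

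\emph{Part (iv).} Let $V^*$ denote the running supremum of a real function $V$. If $V-V'$ is non-decreasing, then $V^*-V\le V'^*-V'$. Moreover, $V^*-V'^*$ is non-decreasing, as one sees from $V^*(s,t)=(\sup_{[s,t]}V-V^*(s))_+$. Now put $Y^m\triangleq W^m-z$, so that $Y^{m+1}=(P^\top Y^m-x)^*$. The difference $Y^0-Y'^0=G(f'-f)$ is non-decreasing. By induction, so is every $Y^m-Y'^m$. Letting $m\to\infty$ shows that $Y-Y'$ and $V-V'$ are non-decreasing, and then $Q=V^*-V\le Q'$. \qed

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:joint}}\label{app:main}
The following form of Lagrange duality needs no constraint qualification; compare \cite[Section~3]{AMS}.

\begin{lemma}\label{lem:hilbert}
Let $\mathcal A\subset\R\times\mathcal M$ be non-empty and convex, and let $\rho\ge0$. There is an $f\in\mathcal R$ with $\|f\|\le\rho$ and $x[\xi]\ge a$ for all $(a,\xi)\in\mathcal A$ if and only if $a+\beta[\xi]\le\rho\,\sigma(\xi)$ for all $(a,\xi)\in\mathcal A$. Consequently,
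\[ \inf\big\{\I(f):x[\xi]\ge a\text{ for all }(a,\xi)\in\mathcal A\big\}=\sup_{(a,\xi)\in\mathcal A}\Lambda(a,\xi). \]
\end{lemma}
\begin{proof}
The maximum of $f[\xi]$ over the ball $B\triangleq\{\|f\|\le\rho\}$ is $\rho\,\sigma(\xi)$, which gives necessity. Conversely, let $\mathcal A_0$ be the convex hull of finitely many points of $\mathcal A$. Since $B$ is weakly compact, the minimax theorem \cite{Sion} gives
\[ \max_{f\in B}\ \min_{(a,\xi)\in\mathcal A_0}\big\{f[\xi]-\beta[\xi]-a\big\}=\min_{(a,\xi)\in\mathcal A_0}\big\{\rho\,\sigma(\xi)-\beta[\xi]-a\big\}\ge0. \]
So the weakly closed sets $\{f\in B:x[\xi]\ge a\}$ have the finite intersection property, and hence a common point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:maxmin},
\[ \{f:q_i(f)\ge b\}=\bigcup_{\bt\in\mathcal T_i}\big\{f:x[\theta^\bt-\eta]\ge b\text{ for all }\eta\in\Theta(Pg^i)\big\}. \]
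Applying Lemma~\ref{lem:hilbert} for each $\bt$ shows that $I_i(b)=\inf\{\I(f):q_i(f)\ge b\}$. The level sets of $\I$ are compact and $q$ is continuous. Hence this infimum is attained, and $I_i$ is non-decreasing and left-continuous. If $I_i(b)<\infty$, the schedule \eqref{eq:busy} of a minimizing path attains the infimum in \eqref{eq:rate}; otherwise every schedule does.

Finally, apply Theorem~\ref{thm:schilder} to the closed set $\{q_i\ge b\}$ and the open set $\{q_i>b\}$. The infimum of $\I$ over the latter is $I_i(b+)$. A monotone function has at most countably many jumps.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:joint}]
By the contraction principle, the large deviations principle holds with the good rate function $\inf\{\I(f):q(f)=y\}$. We claim that $q(f)=y$ if and only if some $\theta\in\Theta(G^\top\mathbf 1)$ satisfies
\begin{equation}\label{eq:jointcon}
x[\theta-\eta]\ge\big(\theta(0)-\eta(0)\big)^\top y\qquad\text{for all }\eta\in\Theta.
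\end{equation}
If $q(f)=y$, take a maximizer $\theta$ in Lemma~\ref{lem:dual}(i). Conversely, \eqref{eq:jointcon} with $\eta=0$ gives $\mathbf 1^\top Gq(f)\ge\mathbf 1^\top Gy$. Since $\Theta$ is a cone, \eqref{eq:jointcon} also gives $x[\eta]\le\eta(0)^\top y$ for all $\eta\in\Theta$, and so $Gq(f)\le Gy$. Together these force $q(f)=y$. It remains to apply Lemma~\ref{lem:hilbert} for each $\theta$.
\end{proof}

\section{Proof of Theorem \ref{thm:cont}}\label{app:cont}
\emph{Case (i).} The path $f^\alpha\triangleq\alpha f(\cdot/\alpha)$ satisfies $q(f^\alpha)=\alpha q(f)$ and $\|f^\alpha\|=\alpha^{1-H}\|f\|$. Hence $I_i(b)=b^{2-2H}I_i(1)$.

\smallskip
In the other two cases, we may assume that $I_i(b)<\infty$. Let $f$ be a minimizing path. It suffices to find paths with $q_i>b$ whose norms tend to $\|f\|$, so we may also assume that $q_i(f)=b$.

\smallskip
\emph{Case (ii).} Let $\bt$ be the schedule \eqref{eq:busy} of $f$, and put
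\[ \psi(f')\triangleq f'[\theta^\bt]-\beta[\theta^\bt]-(Pg^i)^\top q(f'). \]
By Lemma~\ref{lem:dual}, $\psi$ is concave and continuous, $\psi\le q_i$, and $\psi(f)=b$. Let $\varphi$ vanish outside coordinate $i$, and let $\varphi_i$ increase from $-1$ to $0$ on $[\tau_i(0)/2,0]$ and be constant on either side. On $(-\infty,0]$, the solution for $f+\varphi$ is $(Q+\varphi+e_i,Y)$. It has the same schedule, so $\psi(f+\varphi)=b+1$.

Since $f+\varphi$ lies in the closure of $\mathcal R$, some $f'\in\mathcal R$ has $\psi(f')>b$. By concavity, $q_i((1-\eps)f+\eps f')>b$ for every $\eps\in(0,1)$.

\smallskip
\emph{Case (iii).} Fix $\eps>0$, and let $(Q',Y')$ be the solution for $f+\eps\varphi$. We show that $Q_i'(u)>b$ for some $u$. Shifting time then gives a path of norm $\|f+\eps\varphi\|$ with $q_i>b$, as required.

By Lemma~\ref{lem:dual}(iv), $\Delta Q\triangleq Q'-Q$ is non-negative and $\Delta Y\triangleq Y-Y'$ is non-decreasing. Moreover,
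\begin{equation}\label{eq:delta}
\Delta Q_j(s,t)=\eps\varphi_j(s,t)-\Delta Y_j(s,t)+\sum_lp_{l,j}\Delta Y_l(s,t).
\end{equation}
Call $l$ a \emph{feeder} of $j$ if $p_{l,j}>0$, and call $j$ \emph{quiet} if $X_j\equiv0$. For quiet $j$ we have $f_j=\varphi_j=0$, so both solutions satisfy
\begin{equation}\label{eq:quiet}
Q_j(s,t)=-\beta_j(t-s)+Y_j(s,t)-\sum_lp_{l,j}Y_l(s,t).
\end{equation}

\emph{Step 1: we may assume that $\beta_j<0$ for all quiet $j$.} Suppose that $j$ is quiet and $\beta_j\ge0$. Taking $s=\tau_j(t)$ in \eqref{eq:quiet} shows that $Q_j\equiv0$, and likewise $Q_j'\equiv0$. In particular $j\neq i$. Solve \eqref{eq:quiet} for $Y_j$ and substitute. The other coordinates of both solutions then satisfy \eqref{eq:net}, with the same inputs and with parameters
\[ \tilde p_{l,m}=p_{l,m}+\frac{p_{l,j}\,p_{j,m}}{1-p_{j,j}},\qquad\tilde\beta_m=\beta_m+\frac{p_{j,m}\,\beta_j}{1-p_{j,j}}. \]
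The strict inequality $P^\top\nu<\nu$ of Appendix~\ref{app:dual} passes to the new matrix, whose spectral radius is therefore less than one. Repeat until no such node is left.

\emph{Step 2: if $\Delta Y_j$ is constant on a compact interval, then so is $Y_j$.} For a compact interval $K$, write $Y_j(K)$ for the increment over $K$, and let
\[ N(K)\triangleq\{j:\Delta Y_j(K)=0\},\qquad S(K)\triangleq\{j\in N(K):Y_j(K)>0\}. \]
Suppose that some $S(K)$ is non-empty. Among such intervals, choose $K$ with $|N(K)|$ maximal. For $j\in S(K)$, let $K_j\subset K$ be the smallest closed interval with $Y_j(K_j)=Y_j(K)$. Then $j\in S(K_j)$, so $N(K_j)=N(K)$ by maximality.

As $dY_j=dY_j'$ on $K$, both $Q_j$ and $Q_j'$ vanish at the endpoints of $K_j$. By \eqref{eq:delta} on $K_j$, node $j$ is quiet and all its feeders lie in $N(K_j)=N(K)$. By \eqref{eq:quiet} on $K_j$ and Step 1,
\[ Y_j(K)\le\sum_lp_{l,j}Y_l(K_j)\le\sum_{l\in S(K)}p_{l,j}Y_l(K),\qquad j\in S(K). \]
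This contradicts the bound on the spectral radius.

\emph{Step 3.} Let $t\triangleq\tau_i(0)<0$. Suppose that a node $l$ has $Y_l(t,0)=0$ and $\Delta Q_l(0)=0$. Then $\Delta Y_l(t,0)=0$. By \eqref{eq:delta}, $l$ is quiet and its feeders $m$ have $\Delta Y_m(t,0)=0$. By Step 2 they have $Y_m(t,0)=0$, and \eqref{eq:quiet} gives $Q_l(0)\ge-\beta_l|t|>0$.

If $\Delta Q_i(0)>0$, we are done. Otherwise the previous paragraph applies to $i$, so $i$ is quiet and each of its feeders $l$ has $Y_l(t,0)=0$. For each such $l$, either $\Delta Q_l(0)>0$, or the same paragraph gives $Q_l(0)>0$. In both cases $Q_l'(0)>0$. Thus, in the perturbed network, neither $i$ nor its feeders idle just after time $0$. By \eqref{eq:quiet}, $Q_i'(u)=b-\beta_iu>b$ for small $u>0$. \qed

\section{Proof of Proposition \ref{prop:jump}}\label{app:jump}
Let $\Xi(u)\triangleq N_1\sin u+N_2\cos u$, with $N_1,N_2$ independent standard normal variables. Let $a,\eps>0$ be small. Take $p_{1,2}=1$, $c_1=a^{-2}$ and $c_2=\eps$. Let $X_1$ have the increments of $a^{-2}\Xi$, and let $X_1+X_2$ have those of $\Xi(\cdot+\pi/2-a/2)$.

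The elements of $\mathcal R$ of norm $\rho$ are the time shifts of the path given by $\Xi(u)=\rho\sin u$. For this path, \eqref{eq:fixed} gives
\[ Q_2(u)=\sup_{s\le u}\{F(s)-F(u)-\eps(u-s)\},\qquad F(u)\triangleq Q_1(u)-\rho\cos(u-a/2), \]
and $F$ is $2\pi$-periodic. So the continuous function $M(\rho)\triangleq\max_uQ_2(u)$ satisfies
\[ \operatorname{osc}F-2\pi\eps\le M(\rho)\le\operatorname{osc}F,\qquad\text{where }\operatorname{osc}F\triangleq\max F-\min F. \]

For $\rho=1$ we have $Q_1\equiv0$ and $\operatorname{osc}F=2$. For $\rho=\rho_a\triangleq1/\cos a$, the first queue starts to fill at time $-a$. Uniformly in $v\in[-1,3]$,
\[ Q_1(av)=a^{-2}\big[\rho_a(\sin av+\sin a)-a(v+1)\big]_+=\frac a6(v+1)^2(2-v)_++O(a^3), \]
and $Q_1$ vanishes on the rest of the period. Thus $\max F\le\rho_a$ for small $a$. Let $\kappa\triangleq1.45$. For $|u-a/2|\le\kappa a$, the value $Q_1(u)$ is at least a positive constant times $a$. Hence $\min F\ge-\rho_a\cos\kappa a$ for small $a$, and
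\[ \operatorname{osc}F\le\frac{1+\cos\kappa a}{\cos a}=2-\Big(\frac{\kappa^2}2-1\Big)a^2+O(a^4)<2. \]
Fix such an $a$, and then take $\eps$ so small that $M(\rho_a)<M(1)$.

The level $b\triangleq\max_{\rho\le\rho_a}M(\rho)$ is attained at some $\rho<\rho_a$, so $I_2(b)<\rho_a^2/2$. However,
\[ \mathbb P\big(Q_2^{(n)}>nb\big)\le\mathbb P\big(N_1^2+N_2^2>n\rho_a^2\big)=e^{-n\rho_a^2/2}. \]
Hence \eqref{eq:limit} fails. Adding small multiples of the path $\varphi$ from case (ii) of Appendix~\ref{app:cont} shows that the closure of $\{q_2>b\}$ in $\Omega$ is $\{q_2\ge b\}$. This justifies the comment after the proposition. \qed

\section{Proof of Theorem \ref{thm:approx}}\label{app:approx}
The upper bound is immediate. For the lower bound, let $\rho_0\triangleq\sqrt{2L}$, and fix $\eps$ and $\nu$ as in Appendix~\ref{app:dual}. By Assumption~\ref{ass:var} there is a $C_0$ such that $|(Gf)_j(s,t)|\le C_0+\eps(t-s)$ whenever $\|f\|\le\rho_0$ and $s\le t$. Applying \eqref{eq:apriori} to all shifts of $f$ gives $0\le GQ(t)\le C_0\nu$ for all $t$. Therefore
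\[ Y_j(s,t)\ge(c_j-\eps)(t-s)-C_0(\nu_j+1), \]
where $\eps\le c_j/2$. It follows that $t-\tau_j(t)\le T_0$, for a constant $T_0$ independent of $f$. So the schedule $\bs$ in \eqref{eq:busy} lies in
\[ \mathcal S'\triangleq\{\bs\in\mathcal S_i:|s_r|\le T_0|r|\text{ for all }r\}. \]
Since $\sum_r\Pi_r|r|<\infty$, we have $C_1\triangleq\sup_{\bs\in\mathcal S'}\sigma(\eta^\bs)<\infty$.

Suppose that $I_i^{[m]}(b)<\rho^2/2$ with $\rho\le\rho_0$. Then there is a $\bt$ such that
\begin{equation}\label{eq:mterm}
b+\beta[\theta^\bt-\hat\eta]\le\rho\,\sigma(\theta^\bt-\hat\eta)
\end{equation}
for every convex combination $\hat\eta$ of at most $m$ of the $\eta^\bs$. Let $\eta$ be any finite convex combination of the $\eta^\bs$ with $\bs\in\mathcal S'$. Let $\hat\eta$ be the average of $m$ independent draws from its terms, chosen according to their weights. Then $\mathbb E\,\beta[\hat\eta]=\beta[\eta]$ and $\mathbb E\,\sigma(\hat\eta-\eta)^2\le C_1^2/m$. Taking expectations in \eqref{eq:mterm}, with $C\triangleq\rho_0C_1$, gives
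\[ b-C/\sqrt m+\beta[\theta^\bt-\eta]\le\rho\,\sigma(\theta^\bt-\eta). \]
By Lemma~\ref{lem:hilbert}, some $f$ with $\|f\|\le\rho$ has $x[\theta^\bt-\eta^\bs]\ge b-C/\sqrt m$ for all $\bs\in\mathcal S'$. This includes the schedule $\bs$ that \eqref{eq:busy} assigns to $f$, so $q_i(f)\ge b-C/\sqrt m$. Hence $I_i(b-C/\sqrt m)\le\rho^2/2$, which proves the lower bound. The convergence follows from the left-continuity of $I_i$. \qed

\section{Proof of Proposition \ref{prop:gap}}\label{app:gap}
Let nodes $1,\dots,N$ send all their output to the root $i=0$. Let $X_1,\dots,X_N$ be independent standard Brownian motions and $X_0\equiv0$. Choose the rates so that $\beta_j=c_j=j^{-1/2}$ for $j\ge1$ and $\beta_0=-1/2$. Then $c_0=\sum_{j\geq1}j^{-1/2}-1/2>0$, and $\I(f)=\frac12\sum_{j\geq 1}\int(f_j')^2$ on $\mathcal R$.

\emph{The true rate.} Let $q_0(f)\ge b$, $T\triangleq|\tau_0(0)|$ and $y_j\triangleq Y_j(-T,0)/T$. Then $b\le T(1/2-\sum_{j\geq1}y_j)$, so $T\ge2b$ and $\sum_{j\geq1}y_j\le1/2$. Put $t_j\triangleq\tau_j(-T)$. We have $Q_j(t_j)=0$ and $Y_j(t_j,t_j+T)\le Ty_j$, so $f_j(t_j,t_j+T)\ge T(c_j-y_j)$. Therefore
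\[ \I(f)\ge\frac T2\sum_{j=1}^N(c_j-y_j)_+^2\ge\frac T2\Big(\sum_{j=1}^N\frac1j-1\Big)\ge(\log N-1)\,b. \]

\emph{The bounds.} Take $t_{(0)}=-2b$ and $t_{(j,0)}=-3b$; this schedule is strictly ordered. For $\bs\in\mathcal S_0$, write $s_j\triangleq s_{(j,0)}$. The constraint $x[\theta^\bt-\eta^\bs]\ge b$ reads
\[ \sum_{j=1}^Nf_j(-3b,s_j)\ge\sum_{j=1}^Nc_j(s_j+3b). \]
Let $u_j\triangleq(s_j+3b)_+\le3b$ and $\kappa\triangleq\sum_jc_ju_j/\sum_ju_j$. The constraint holds for every non-decreasing $f$ that is constant before $-3b$ and has $f_j'\ge\kappa$ on $[-3b,-3b+u_j]$. If $\sum_ju_j=3by$, then
\[ \sum_jc_ju_j\le3b\int_0^yv^{-1/2}\,dv=6b\sqrt y. \]
So the cheapest such $f$ costs $(\sum_jc_ju_j)^2/(2\sum_ju_j)\le6b$. Given $m$ schedules, the pointwise maximum of the corresponding derivatives defines a path that meets all $m$ constraints at cost at most $6mb$. Lemma~\ref{lem:hilbert} now gives both remaining claims. \qed

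\section{Proof of Theorem \ref{thm:fbm}}\label{app:fbm}
No node outside $U\cup\{i\}$ feeds a node in this set. So $(Q_U,Y_U)$ solves \eqref{eq:net} with routing matrix $P_U$ and with $x_j$ replaced by
\[ \tilde x_j\triangleq x_j-p_{i,j}Y_i. \]
Since $Y_i(t)=c_it+o(|t|)$ as $t\to-\infty$, this subnetwork is stable, with spare capacities $c_U$. Hence Lemma~\ref{lem:dual} applies to it; we write $\Theta_U$ for its dual variables. The vector $w\triangleq h_U$ is positive and excessive for $P_U$. Moreover, $R^\top h=e_i/G_{i,i}$, so
\begin{equation}\label{eq:hQ}
Q_i(s,t)+w^\top Q_U(s,t)=h^\top x(s,t)+Y_i(s,t)/G_{i,i}.
\end{equation}

\emph{Lower bound.} Let $f\in\mathcal R$ have $q_i(f)\ge b$, and let $T\triangleq|\tau_i(0)|$. By Lemma~\ref{lem:dual}(i), applied at times $-T$ and $0$, there is an $\eta\in\Theta_U(w)$ with
\begin{equation}\label{eq:two}
w^\top Q_U(-T)=\sum_{j\in U}\int\tilde x_j(u-T,-T)\,\eta_j(du),\qquad w^\top Q_U(0)\ge\tilde x[\eta].
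\end{equation}
Note that $\tilde x_j(u-T,-T)-\tilde x_j(u,0)=\tilde x_j(u-T,u)-x_j(-T,0)$, because $Y_i(-T,0)=0$. Put $\eta_i\triangleq\delta_0$ and $L(f)\triangleq\sum_{j\in U\cup\{i\}}\int f_j(u-T,u)\,\eta_j(du)$. Then \eqref{eq:hQ} on $[-T,0]$ yields
\begin{equation}\label{eq:shift}
b\le q_i(f)\le L(f)-dT-\sum_{j\in U}p_{i,j}\int Y_i(u-T,u)\,\eta_j(du)\le L(f)-dT.
\end{equation}
Let $B$ be a standard fractional Brownian motion with index $H$. As $\Gamma$ has non-negative entries,
\begin{equation}\label{eq:varL}
\Var\,L(X)=\sum_{j,l}\Gamma_{j,l}\iint\Cov\big(B(u-T,u),B(v-T,v)\big)\,\eta_j(du)\,\eta_l(dv)\le\bar\sigma^2T^{2H}.
\end{equation}
Hence $\I(f)\ge(b+dT)^2/(2\bar\sigma^2T^{2H})\ge I^{\rm iso}(b)$.

\smallskip
From now on, $T\triangleq Hb/((1-H)d)$ is the unique minimizer in the definition of $I^{\rm iso}(b)$. Let
\[ \phi(t)\triangleq\Cov\big(B(t),B(-T,0)\big),\qquad\kappa\triangleq\frac{b+dT}{\bar\sigma^2T^{2H}},\qquad f^*\triangleq\kappa\,\phi\,\Gamma h,\qquad\zeta\triangleq\frac d{\bar\sigma^2}\Gamma h\ge0. \]
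Then $\I(f^*)=I^{\rm iso}(b)$ and $h^\top f^*(-T,0)=b+dT$. Since $b+dT=dT/H$,
\begin{equation}\label{eq:fstar}
f^*(u,0)=|u|\,\gamma(|u|/T)\,\zeta,\qquad u<0.
\end{equation}
For $\alpha\ge1$, the Cauchy--Schwarz inequality gives $\gamma(\alpha)\le\alpha^{H-1}/H\le\gamma(1)$. So $\gamma\le\gamma_H$ on $(0,\infty)$.

\emph{Sufficiency.} Assume \eqref{eq:cond}, and take $f=f^*$. If $\gamma_H=\infty$, then $\zeta_U=0$, and we read $\gamma_H\zeta_U$ as zero. For every $\eta\in\Theta_U(w)$, \eqref{eq:fstar} gives
\[ \tilde x[\eta]\le\int_{-\infty}^0(\gamma_H\zeta_U-\beta_U)^\top\eta(u)\,du=\int_{-\infty}^0\big(G_U(\gamma_H\zeta_U-\beta_U)\big)^\top\big(\eta(u)-P_U\eta(u)\big)\,du\le0. \]
Thus $Q_U(0)=0$. Now \eqref{eq:hQ} gives $q_i(f^*)\ge h^\top x(-T,0)=b$, so $I_i(b)=I^{\rm iso}(b)$.

\emph{Necessity.} Assume that $I_i(b)=I^{\rm iso}(b)$, and let $f$ be a minimizing path. Every inequality in the proof of the lower bound is then an equality. In particular, $|\tau_i(0)|=T$, and:
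\begin{itemize}
\item[(a)] $\tilde x[\eta]=w^\top Q_U(0)$, so $\eta$ maximizes $\tilde x[\cdot]$ over $\Theta_U(w)$;
\item[(b)] $p_{i,j}Y_i(u-T,u)=0$ for $\eta_j$-almost every $u$, for all $j\in U$;
\item[(c)] $f=\kappa\,\Cov(X(\cdot),L(X))$, and equality holds in \eqref{eq:varL}.
\end{itemize}
Increments of $B$ over distinct intervals of length $T$ have covariance strictly less than $T^{2H}$. So, by (c), each $j\in U\cup\{i\}$ with $\Gamma_{j,j}>0$ has $\eta_j=h_j\delta_{u_j}$ for some $u_j\le0$, and $u_j=u_l$ whenever $\Gamma_{j,l}>0$. For these $j$,
\[ f_j(s,t)=\kappa\,(\Gamma h)_j\,\phi(s-u_j,t-u_j), \]
while $f_j=0$ if $\Gamma_{j,j}=0$. We show next that all $u_j$ vanish.

Let $\chi(u)\triangleq\min\{|u|,M\}$ with $M>0$, and let $|\eps|<\min\{1,T/M\}$. The map $u\mapsto u+\eps\chi(u)$ is an increasing bijection of $(-\infty,0]$, so the image of $\eta$ under it lies in $\Theta_U(w)$. Compare this image with $\eta$ by means of (a). The resulting terms $p_{i,j}Y_i(u,u+\eps\chi(u))$ are non-negative for $\eps>0$, and vanish for $\eps<0$ by (b). Hence, for both signs of $\eps$,
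\begin{equation}\label{eq:perturb}
\sum_{j\in U}\int\Big[\eps\beta_j\chi(u)-f_j\big(u,u+\eps\chi(u)\big)\Big]\,\eta_j(du)\le0.
\end{equation}
Add these inequalities for $\eps>0$ and $-\eps$. With $\eps_j\triangleq\eps\chi(u_j)$, we obtain
\[ \sum_{j\in U:\,\Gamma_{j,j}>0}h_j(\Gamma h)_j\big[\phi(-\eps_j,0)-\phi(0,\eps_j)\big]\le0. \]
On the other hand, for small $e>0$,
\[ \phi(-e,0)-\phi(0,e)=e^{2H}+T^{2H}-\tfrac12\big[(T+e)^{2H}+(T-e)^{2H}\big]=e^{2H}+O(e^2)>0. \]
Therefore all $u_j=0$. This means that $f=f^*$, and that the terms containing $f$ vanish in both \eqref{eq:perturb} and $\tilde x[\eta]$.

Taking $\eps<0$ in \eqref{eq:perturb}, and then letting $M\to\infty$, gives $\sum_{j\in U}\beta_j\int|u|\,\eta_j(du)\ge0$. By (a), $w^\top Q_U(0)=\tilde x[\eta]\le0$, so $Q_U(0)=0$. Finally, for $u\in[-T,0)$ we have $Y_i(u,0)=0$, and so
\[ 0=G_UQ_U(0)=G_UQ_U(u)+G_Ux_U(u,0)+Y_U(u,0)\ge|u|\,G_U\big(\gamma(|u|/T)\,\zeta_U-\beta_U\big). \]
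Taking the supremum of $\gamma$ over $(0,1]$ gives \eqref{eq:cond}. \qed

\begin{thebibliography}{99}
\bibitem{AMN} R. Addie, P. Mannersalo and I. Norros. Most probable paths and performance formulae for buffers with Gaussian input traffic. \emph{Eur. Trans. Telecommun.} 13 (2002), 183--196.
\bibitem{MvU} M. Mandjes and M. van Uitert. Sample-path large deviations for tandem and priority queues with Gaussian inputs. \emph{Ann. Appl. Probab.} 15 (2005), 1193--1226.
\bibitem{MMN} M. Mandjes, P. Mannersalo and I. Norros. Gaussian tandem queues with an application to dimensioning of switch fabric interfaces. \emph{Computer Networks} 51 (2007), 781--797.
\bibitem{MMNvU} M. Mandjes, P. Mannersalo, I. Norros and M. van Uitert. Large deviations of infinite intersections of events in Gaussian processes. \emph{Stochastic Process. Appl.} 116 (2006), 1269--1293.
\bibitem{ZM} M. Zubeldia and M. Mandjes. Large deviations for acyclic networks of queues with correlated Gaussian inputs. arXiv:2008.12999 (2020). Numbered statements refer to this version.
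\bibitem{Chang} C.-S. Chang. Sample path large deviations and intree networks. \emph{Queueing Syst.} 20 (1995), 7--36.
\bibitem{BPT} D. Bertsimas, I. Paschalidis and J. Tsitsiklis. On the large deviations behavior of acyclic networks of G/G/1 queues. \emph{Ann. Appl. Probab.} 8 (1998), 1027--1069.
\bibitem{HR} J. M. Harrison and M. I. Reiman. Reflected Brownian motion on an orthant. \emph{Ann. Probab.} 9 (1981), 302--308.
\bibitem{KW} O. Kella and W. Whitt. Stability and structural properties of stochastic storage networks. \emph{J. Appl. Probab.} 33 (1996), 1169--1180.
\bibitem{Maj} K. Majewski. Large deviations for multi-dimensional reflected fractional Brownian motion. \emph{Stoch. Stoch. Rep.} 75 (2003), 233--257.
\bibitem{AMS} R. J. Adler, E. Moldavskaya and G. Samorodnitsky. On the existence of paths between points in high level excursion sets of Gaussian random fields. \emph{Ann. Probab.} 42 (2014), 1020--1053.
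\bibitem{DS} J.-D. Deuschel and D. W. Stroock. \emph{Large Deviations}. Academic Press, 1989.
\bibitem{Bog} V. I. Bogachev. \emph{Gaussian Measures}. American Mathematical Society, 1998.
\bibitem{Pisier} G. Pisier. Remarques sur un r\'esultat non publi\'e de B. Maurey. \emph{S\'eminaire d'Analyse Fonctionnelle} 1980--1981, expos\'e 5.
\bibitem{Sion} M. Sion. On general minimax theorems. \emph{Pacific J. Math.} 8 (1958), 171--176.
\end{thebibliography}

\end{document}
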